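\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\L{\mathscr L}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Eulerian solutions of the semigeostrophic equations]{Eulerian solutions to the semigeostrophic equations\\ on the 2-dimensional torus:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Colombo, De Philippis and Figalli on the global existence of distributional solutions to the semigeostrophic equations on the 2-dimensional torus. The Sobolev regularity of the optimal maps, both in space and in time, is obtained directly from the gap in Young's inequality for conjugate convex functions. The proof quotes no regularity theorem for the Monge-Amp\`ere equation, does not linearize that equation, and does not approximate by smooth solutions.
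\end{abstract}

\maketitle

\section{Introduction}

The semigeostrophic system describes atmospheric motions at scales where the rotation of the Earth is dominant, see \cite{Cu}. On the torus $\T^2=\R^2/\Z^2$ it can be written, in terms of a pressure $p_t$ and a velocity $u_t$, as
\begin{equation}\label{eq:SG}
\begin{cases}
\partial_t J\nabla p_t+J\nabla^2p_t\,u_t+\nabla p_t+Ju_t=0\\
\nabla\cdot u_t=0,
\end{cases}
\qquad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with $p_0$ prescribed. Subscripts $t$ stand for evaluation at time $t$, and functions on $\T^2$ are regarded as periodic functions on $\R^2$.

One looks for solutions such that $P_t(x):=p_t(x)+|x|^2/2$ is convex. Let $P_t^*(y):=\sup_x\,(x\cdot y-P_t(x))$ be its conjugate. The image of the Lebesgue measure $\L^2$ under $\nabla P_t$ then formally solves the \emph{dual problem}
\begin{equation}\label{eq:dual}
\begin{cases}
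\partial_t\rho_t+\nabla\cdot(U_t\rho_t)=0\\
U_t(y)=J(y-\nabla P_t^*(y))\\
\rho_t\L^2=(\nabla P_t)_\sharp\L^2,
\end{cases}
\end{equation}
for which Benamou and Brenier \cite{BB} constructed global weak solutions. The natural candidate for a solution in the physical variables is
\begin{equation}\label{eq:velocity}
\begin{cases}
p_t(x):=P_t(x)-|x|^2/2\\
u_t(x):=[\partial_t\nabla P_t^*](\nabla P_t(x))+[\nabla^2P_t^*](\nabla P_t(x))\,J(\nabla P_t(x)-x).
\end{cases}
\end{equation}
The difficulty is to show that the distributions $\nabla^2P_t^*$ and $\partial_t\nabla P_t^*$ in this formula are functions. We use the same notion of solution as \cite{ACDF}, which goes back to \cite{CF}.

\begin{definition}\label{def:weak}
A pair $(p,u)$ is a \emph{weak Eulerian solution} of \eqref{eq:SG} if:
\begin{enumerate}
\item[-] $|u|\in L^\infty((0,\infty),L^1(\T^2))$, $p\in L^\infty((0,\infty),W^{1,\infty}(\T^2))$, and $p_t+|x|^2/2$ is convex for all $t\geq0$;
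\item[-] for all $\phi\in C_c^\infty(\T^2\times[0,\infty))$,
\begin{multline}\label{eq:weak1}
\int_0^\infty\!\!\int_{\T^2}\Big\{J\nabla p_t\,(\partial_t\phi_t+u_t\cdot\nabla\phi_t)-(\nabla p_t+Ju_t)\,\phi_t\Big\}\,dx\,dt\\
+\int_{\T^2}J\nabla p_0\,\phi_0\,dx=0;
\end{multline}
\item[-] for a.e. $t>0$,
\begin{equation}\label{eq:weak2}
\int_{\T^2}\nabla\psi\cdot u_t\,dx=0\qquad\forall\,\psi\in C^\infty(\T^2).
\end{equation}
\end{enumerate}
\end{definition}

Our purpose is to give a simple proof of the main theorem of Ambrosio, Colombo, De Philippis and Figalli \cite{ACDF}, which we state with an explicit bound on the velocity.

\begin{theorem}\label{thm:main}
Let $p_0:\R^2\to\R$ be $\Z^2$-periodic, with $p_0+|x|^2/2$ convex, and suppose that
\[
(Id+\nabla p_0)_\sharp\L^2=\rho_0\L^2,\qquad 0<\lambda\leq\rho_0\leq\Lambda<\infty.
\]
Let $(\rho_t,P_t)$ be any solution of \eqref{eq:dual} as in Theorem~\ref{thm:dual}, the additive constant in $P_t$ being fixed by $\int_{\T^2}p_t=\int_{\T^2}p_0$. Then \eqref{eq:velocity} defines a weak Eulerian solution of \eqref{eq:SG}, and
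\begin{equation}\label{eq:ubound}
\|u_t\|_{L^1(\T^2)}\leq\Lambda\,(2+16\Lambda/\lambda)\qquad\text{for a.e. }t>0.
\end{equation}
\end{theorem}

In \cite{ACDF} the space derivatives of $\nabla P_t^*$ are controlled by the $L\log^kL$ estimate of De Philippis and Figalli \cite{DF}, later improved to $L^{1+\varepsilon}$ in \cite{DFS,Sch}. These estimates rest on Caffarelli's theory of sections \cite{Ca1,Ca2} (strict convexity, engulfing) and on covering lemmas. For the time derivative, following Loeper \cite{Lo}, the density is mollified, Schauder theory is used to differentiate the Monge-Amp\`ere equation in time, and an energy estimate for the linearized equation is combined with the $L\log^kL$ bound in order to pass to the limit. The later accounts known to us, such as \cite{DFsurvey,Fi}, follow the same route.

Here both steps are replaced by direct arguments on the \emph{gap}
\[
g(x,y):=f(x)+f^*(y)-x\cdot y\geq0
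\]
of a convex function $f$, which need not be smooth.

In space, we show that on each section $\{g(\cdot,y)\leq h\}$ the absolutely continuous part of the Hessian carries a fixed fraction of the mass. This is a version of the basic observation of \cite{DF} (see also \cite[Lemma 3.1]{DFS}), and we prove it from scratch. We then integrate this inequality with respect to the slope $y$. Since the slices of $\{g\leq h\}$ in the other variable are the sections of $f^*$, Fubini's theorem takes the place of the covering argument, and neither engulfing nor strict convexity is needed.

In time, we bound $|\nabla P_s^*-\nabla P_t^*|$ pointwise by a gap plus a second difference of $P_t^*$ in space. The continuity equation shows that the gap has integral $O(|t-s|^2)$, and the equi-integrability of the difference quotients follows. Measuring the distance between optimal maps by the gap is an idea of Ambrosio, reported in \cite{Gi} and developed in \cite{LN,Car}. For nonsmooth potentials it has recently been used to prove H\"older stability estimates, see \cite{Me,CPP,WW}. The averaging over slopes and the use of the gap to obtain equi-integrability are the two points that we have not seen elsewhere. The final change of variables is the one of \cite{ACDF}.

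Apart from the dual solution, which is part of the statement of Theorem~\ref{thm:main}, we rely only on textbook results, notably John's lemma, Alexandrov's differentiability theorem and the Dunford-Pettis theorem. We do not recover the $L\log^kL$ estimates of \cite{DF,ACDF}: the proof shows that Theorem~\ref{thm:main} does not require them.

Section~\ref{sect:space} deals with regularity in space, and Section~\ref{sect:time} with the dual problem and regularity in time. Theorem~\ref{thm:main} is proved in Section~\ref{sect:proof}.

\section{Convex potentials and their regularity in space}\label{sect:space}

We write $|E|$ for the area of $E\subset\R^2$, $B_r$ for the closed disc of radius $r$ centered at the origin, and $\partial f(E):=\bigcup_{x\in E}\partial f(x)$ for the image of $E$ under the subdifferential of a convex function $f$.

\begin{proposition}[Space regularity]\label{prop:space}
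Let $f,f^*:\R^2\to\R$ be conjugate convex functions. Assume that, for some $M\geq1$ and all compact sets $E$,
\begin{equation}\label{eq:MA}
\frac{|E|}{M}\leq|\partial f(E)|\leq M|E|,\qquad \frac{|E|}{M}\leq|\partial f^*(E)|\leq M|E|.
\end{equation}
Then $f\in W^{2,1}_{\rm loc}(\R^2)$.
\end{proposition}

In this section $C$ denotes positive constants depending only on $M$. The distributional Hessian $D^2f$ is a measure with values in the nonnegative symmetric matrices. We denote by $\mu$ its trace, and by $A\in L^1_{\rm loc}$ the density of the absolutely continuous part of $D^2f$. Alexandrov's theorem \cite[Theorem 14.25]{Vi} states that, for a.e. $x$,
\[
\sup_{\xi\in\partial f(x+z)}|\xi-\nabla f(x)-A(x)z|=o(|z|)\qquad\text{as }z\to0.
\]
At such a point $|\partial f(x+B_r)|\leq(\det A(x)+o(1))|B_r|$, so \eqref{eq:MA} gives
\begin{equation}\label{eq:det}
\det A\geq1/M\qquad\text{a.e.}
\end{equation}

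Let $g(x,y):=f(x)+f^*(y)-x\cdot y$, and for $h\geq0$ define the sections
\[
S_h(y):=\{x:\ g(x,y)\leq h\},\qquad S_h^*(x):=\{y:\ g(x,y)\leq h\}.
\]
Each of $f$, $f^*$ is superlinear, because the other is finite. Hence the sections are compact convex sets. Note that $S_0(y)=\partial f^*(y)$ and $S_0^*(x)=\partial f(x)$ are not empty.

\begin{lemma}\label{lem:section}
For all $x,y\in\R^2$ and $h>0$, the areas of $S_h(y)$ and $S_h^*(x)$ lie between $h/C$ and $Ch$, and
\begin{equation}\label{eq:fraction}
\mu(S_h(y))\leq C\int_{S_h(y)}\tr A.
\end{equation}
\end{lemma}

\begin{proof}
As \eqref{eq:MA} is symmetric in $f$ and $f^*$, we only need to consider $S_h(y)$. Set $v:=g(\cdot,y)$, $S:=\{v\leq h\}$ and $S':=\{v\leq2h\}$, so that $\min v=0$ and $D^2v=D^2f$. We prove that
\begin{equation}\label{eq:matrix}
h/C\leq|S|\leq Ch,\qquad D^2v(S)\leq C\int_SA\quad\text{as quadratic forms},
\end{equation}
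which gives \eqref{eq:fraction} on taking traces. Composing $v$ with an affine map of determinant one affects neither \eqref{eq:matrix}, nor \eqref{eq:det}, nor the bounds on $|\partial v(E)|$ given by \eqref{eq:MA}. By John's lemma we may therefore assume that
\[
B_R\subset S'\subset B_{2R}\qquad\text{for some }R>0.
\]

\emph{Step 1: Size of the section and of the gradient.} This step is the classical argument behind Alexandrov's maximum principle. Since $0\leq v\leq2h$ on $B_R$, we have $\partial v(B_{R/2})\subset B_{4h/R}$. Comparing areas we get $R^2\leq Ch$.

Now fix $x\in S$ and $\xi\in\partial v(x)$, and consider the convex set
\[
K:=\{q\in\R^2:\ v(x)+q\cdot(z-x)\leq2h\ \text{ for all }z\in S'\}.
\]
If $q\in K$, the values of $z\mapsto v(z)-q\cdot z$ on the boundary of $S'$ are not smaller than its value at the interior point $x$. This function thus has a minimum point in the interior of $S'$, whence $q\in\partial v(S')$. It follows that $|K|\leq M|B_{2R}|$. On the other hand $K$ contains $\xi$ and $B_{h/(4R)}$, hence also the triangle with vertex $\xi$ whose base is the diameter of this disc orthogonal to $\xi$. Therefore
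\[
\frac{\pi h^2}{16R^2}\leq4\pi MR^2,\qquad\frac{h|\xi|}{4R}\leq4\pi MR^2.
\]
Together with $R^2\leq Ch$, this proves that
\begin{equation}\label{eq:normalized}
h/C\leq R^2\leq Ch,\qquad\partial v(S)\subset B_{CR}.
\end{equation}
If $v(x_0)=0$, convexity gives $\frac12(x_0+S')\subset S\subset S'$, and the bounds on $|S|$ follow.

\emph{Step 2: Mass of the Hessian.} Let $e$ be a unit vector and $A_{ee}:=Ae\cdot e$. On a line $\ell$ parallel to $e$, the one-sided derivatives of $v|_\ell$ at points of $S$ are bounded by $CR$, by \eqref{eq:normalized}. So the measure $(v|_\ell)''$ gives mass at most $2CR$ to the segment $S\cap\ell$. Integrating over the lines which meet $B_{2R}$ we obtain
\begin{equation}\label{eq:upper}
\int_SA_{ee}\leq\partial_{ee}v(S)\leq CR^2\leq Ch.
\end{equation}
For $e':=Je$ we have $A_{ee}A_{e'e'}\geq\det A\geq1/M$. By the Cauchy-Schwarz inequality and \eqref{eq:upper} applied to $e'$,
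\[
\frac{|S|^2}{M}\leq\int_SA_{ee}\int_SA_{e'e'}\leq Ch\int_SA_{ee}.
\]
Since $|S|\geq h/C$, we get $h\leq C\int_SA_{ee}$. Inserting this in \eqref{eq:upper} completes the proof of \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Since $D^2f\geq0$, it suffices to show that $\mu(N)=0$ for every compact set $N$ with $|N|=0$. For $h\geq0$ let
\[
Y_h:=\bigcup_{x\in N}S_h^*(x),\qquad N_h:=\bigcup_{y\in Y_h}S_h(y).
\]
By the continuity of $g$ and the superlinearity of $f$ and $f^*$, these sets are compact, and as $h\downarrow0$ the sets $N_h$ decrease to $N_0=\partial f^*(\partial f(N))$. Moreover $|N_0|=0$ by \eqref{eq:MA}.

The conditions $x\in S_h(y)$ and $y\in S_h^*(x)$ are equivalent. Hence Fubini's theorem and Lemma~\ref{lem:section} give, for $h>0$,
\begin{align*}
\frac hC\,\mu(N)&\leq\int_N|S_h^*(x)|\,d\mu(x)=\int_{Y_h}\mu(N\cap S_h(y))\,dy\\
&\leq C\int_{Y_h}\int_{S_h(y)}\tr A(x)\,dx\,dy\\
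&\leq C\int_{N_h}|S_h^*(x)|\tr A(x)\,dx\leq Ch\int_{N_h}\tr A.
\end{align*}
Dividing by $h$ and letting $h\downarrow0$ we conclude that $\mu(N)\leq C\int_{N_0}\tr A=0$.
\end{proof}

\section{The dual problem and the regularity in time}\label{sect:time}

We first describe the solutions to which Theorem~\ref{thm:main} refers. They were constructed in \cite{BB}, see also \cite{CF}. The periodic version, based on the optimal maps of \cite{Co}, is stated in \cite{ACDF}, and the construction on the torus can be found in \cite[Section 2]{Fi}.

\begin{theorem}[Solutions of the dual problem]\label{thm:dual}
Let $p_0$ and $\rho_0$ be as in Theorem~\ref{thm:main}. There exist periodic densities $\rho_t$ and conjugate convex functions $P_t,P_t^*$, $t\geq0$, with $P_0=p_0+|x|^2/2$, such that:
\begin{enumerate}
\item[(i)] $P_t-|x|^2/2$ and $P_t^*-|y|^2/2$ are periodic and, both on $\R^2$ and on $\T^2$,
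\[
(\nabla P_t)_\sharp\L^2=\rho_t\L^2,\qquad(\nabla P_t^*)_\sharp(\rho_t\L^2)=\L^2;
\]
\item[(ii)] $\lambda\leq\rho_t\leq\Lambda$, and $U_t(y):=J(y-\nabla P_t^*(y))$ satisfies $|U_t|\leq\sqrt2/2$;
\item[(iii)] $t\mapsto\rho_t\L^2$ is weakly continuous, and $t\mapsto\nabla P_t$, $t\mapsto\nabla P_t^*$ are continuous in $L^1_{\rm loc}$;
\item[(iv)] for all $\varphi\in C_c^\infty(\T^2\times[0,\infty))$,
\begin{equation}\label{eq:dualweak}
\int_0^\infty\!\!\int_{\T^2}(\partial_t\varphi_t+U_t\cdot\nabla\varphi_t)\,\rho_t\,dy\,dt+\int_{\T^2}\varphi_0\,\rho_0\,dy=0.
\end{equation}
\end{enumerate}
\end{theorem}

From now on we write
\[
X_t:=\nabla P_t^*,\qquad\kappa:=\Lambda/\lambda,
\]
and we use the operator norm on matrices. The map $X_t-Id$ is periodic and bounded, and $\lambda\leq1\leq\Lambda$ because $\rho_t$ has mean one.

\begin{proposition}[Space-time regularity]\label{prop:time}
For every $T>0$ the map $X-Id$ belongs to $W^{1,1}(\T^2\times(0,T);\R^2)$, and for a.e. $t>0$
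\begin{equation}\label{eq:bounds}
\int_{\T^2}|\nabla X_t|\,dy\leq2,\qquad\int_{\T^2}|\partial_tX_t|\,dy\leq16\kappa.
\end{equation}
\end{proposition}

To prove it we compare the increments of $X$ in time with the discrete Laplacian
\[
\Delta_rP_t^*(y):=\frac1{r^2}\sum_{i=1}^2\big(P_t^*(y+re_i)+P_t^*(y-re_i)-2P_t^*(y)\big)\geq0.
\]
Since $P_t^*-|y|^2/2$ is periodic, so is $\Delta_rP_t^*$, and $\int_{\T^2}\Delta_rP_t^*=2$ for every $r>0$.

\begin{lemma}\label{lem:gap}
For $s,t\geq0$ let $G_{s,t}(y):=P_t(X_s(y))+P_t^*(y)-X_s(y)\cdot y\geq0$. Then, for every $r>0$,
\begin{equation}\label{eq:pointwise}
|X_s-X_t|\leq\frac2r\,G_{s,t}+r\,\Delta_rP_t^*\qquad\text{a.e.}
\end{equation}
Moreover $G_{s,t}$ is periodic, and\footnote{A bound of the first type, in the form of an estimate for the time derivative as a measure, is due to Loeper \cite{Lo}. He derived it from the linearized Monge-Amp\`ere equation, without a lower bound on the density.}
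\begin{equation}\label{eq:lip}
\int_{\T^2}|X_s-X_t|\leq16\kappa|t-s|,\qquad\int_{\T^2}G_{s,t}\leq16\kappa^2|t-s|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be a differentiability point of $P_s^*$ and $P_t^*$, and let $z\in\R^2$. Young's inequality $P_t(X_s(y))\geq X_s(y)\cdot(y+z)-P_t^*(y+z)$ and the convexity of $P_t^*$ give, respectively,
\begin{align*}
X_s(y)\cdot z&\leq G_{s,t}(y)+P_t^*(y+z)-P_t^*(y),\\
-X_t(y)\cdot z&\leq P_t^*(y-z)-P_t^*(y).
\end{align*}
Adding these inequalities with $z=\pm re_i$ we bound the $i$-th component of $X_s-X_t$, and summing over $i$ we get \eqref{eq:pointwise}.

Since $X_s(y)\cdot y=P_s(X_s(y))+P_s^*(y)$, we can write
\[
G_{s,t}=(P_t-P_s)\circ X_s+(P_t^*-P_s^*).
\]
Hence $G_{s,t}$ is periodic and, by Theorem~\ref{thm:dual}(i),
\[
\int_{\T^2}G_{s,t}\,\rho_s=\int_{\T^2}(P_t-P_s)+\int_{\T^2}(P_t^*-P_s^*)\,\rho_s.
\]
We add the same identity with $s$ and $t$ exchanged. As $G_{t,s}\geq0$, we obtain
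\begin{equation}\label{eq:sym}
\lambda\int_{\T^2}G_{s,t}\leq\int_{\T^2}(P_t^*-P_s^*)(\rho_s-\rho_t).
\end{equation}
By \eqref{eq:dualweak} and the weak continuity of $\rho_t$, every $\psi\in C^\infty(\T^2)$ satisfies
\[
\int_{\T^2}\psi\,(\rho_s-\rho_t)=\int_t^s\!\!\int_{\T^2}\nabla\psi\cdot U_\tau\,\rho_\tau\,dy\,d\tau\leq\Lambda|t-s|\int_{\T^2}|\nabla\psi|.
\]
By density the resulting inequality holds for the periodic Lipschitz function $\psi=P_t^*-P_s^*$. Setting $d:=\int_{\T^2}|X_s-X_t|<\infty$, we deduce from \eqref{eq:sym} that
\begin{equation}\label{eq:gapd}
\int_{\T^2}G_{s,t}\leq\kappa|t-s|\,d.
\end{equation}
For $s\neq t$ we now integrate \eqref{eq:pointwise} with $r=4\kappa|t-s|$, and find $d\leq d/2+8\kappa|t-s|$. This is the first bound in \eqref{eq:lip}, and the second then follows from \eqref{eq:gapd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
Let $Q:=\T^2\times(0,T)$.

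\emph{Step 1: Space derivatives.} Let $E\subset\R^2$ be compact. A differentiability point $x$ of $P_t$ belongs to $\partial P_t^*(E)$ if and only if $\nabla P_t(x)\in E$, and the same holds with $P_t$ and $P_t^*$ exchanged. So Theorem~\ref{thm:dual}(i) gives
\[
|\partial P_t^*(E)|=\int_E\rho_t,\qquad\int_{\partial P_t(E)}\rho_t=|E|.
\]
Thus $f=P_t^*$ satisfies \eqref{eq:MA} with $M=\kappa$, and by Proposition~\ref{prop:space} we have $P_t^*\in W^{2,1}_{\rm loc}(\R^2)$ for every $t$. By convexity and periodicity,
\[
\int_{\T^2}|\nabla X_t|\leq\int_{\T^2}\Delta P_t^*=2.
\]
Consequently, for every $t$, the difference quotients of $X_t$ in space converge in $L^1(\T^2)$ to its partial derivatives, and $\Delta_rP_t^*\to\Delta P_t^*$ in $L^1(\T^2)$ as $r\downarrow0$. All these functions have norm at most $2$ in $L^1(\T^2)$, so by dominated convergence in $t$ they also converge in $L^1(Q)$. Hence $\nabla X\in L^1(Q)$ and
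\begin{equation}\label{eq:conv}
\Delta_rP^*\to\Delta P^*\qquad\text{in $L^1(Q)$ as }r\downarrow0.
\end{equation}

\emph{Step 2: Time derivative.} The difference quotients $W^n_t:=n(X_{t+1/n}-X_t)$ converge to $\partial_tX$ in the sense of distributions. Given $L>0$, we apply Lemma~\ref{lem:gap} with $s=t+1/n$ and $r=L/n$. For every Borel set $E\subset Q$ this gives
\[
\int_E|W^n|\,dy\,dt\leq\frac{32\kappa^2T}{L}+L\int_E\Delta_{L/n}P^*\,dy\,dt.
\]
The first term on the right is as small as we wish if $L$ is large. Once $L$ is fixed, the sequence $(\Delta_{L/n}P^*)_n$ converges in $L^1(Q)$ by \eqref{eq:conv}, so the second term tends to zero with the measure of $E$, uniformly in $n$.

Therefore $(W^n)$ is equi-integrable, and by the Dunford-Pettis theorem a subsequence converges weakly in $L^1(Q)$. This proves that $\partial_tX\in L^1(Q)$. Finally, \eqref{eq:lip} and the weak lower semicontinuity of the norm give $\int_a^b\int_{\T^2}|\partial_tX|\leq16\kappa(b-a)$ for $0<a<b<T$, which yields the second bound in \eqref{eq:bounds}.
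\end{proof}

\section{Existence of an Eulerian solution}\label{sect:proof}

It remains to return to the physical variables, which we do with the test functions used in \cite[Section 4]{ACDF}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $(\nabla P_t)_\sharp\L^2\ll\L^2$, composition with $\nabla P_t$ is well defined on functions given almost everywhere. In particular $P_t^*$ is differentiable at $\nabla P_t(x)$ for a.e. $x$, and at such points
\begin{equation}\label{eq:inverse}
X_t(\nabla P_t(x))=x,\qquad U_t(\nabla P_t(x))=J\nabla p_t(x).
\end{equation}
Thus $|\nabla p_t|\leq\sqrt2/2$. As the mean of $p_t$ is constant, $p\in L^\infty((0,\infty),W^{1,\infty}(\T^2))$. Set
\[
D_t:=\partial_t+U_t\cdot\nabla,\qquad w_t:=D_tX_t=\partial_t\nabla P_t^*+\nabla^2P_t^*\,U_t.
\]
By \eqref{eq:inverse}, the velocity in \eqref{eq:velocity} is $u_t=w_t\circ\nabla P_t$. Hence $\|u_t\|_{L^1(\T^2)}=\int_{\T^2}|w_t|\rho_t$, and \eqref{eq:ubound} follows from \eqref{eq:bounds}.

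Because $\rho$ and $U$ are bounded, \eqref{eq:dualweak} extends by density to all $\varphi\in W^{1,1}(\T^2\times(0,\infty))$ which vanish for large $t$, with $\varphi_0$ understood as a trace. Given $\phi\in C_c^\infty(\T^2\times[0,\infty))$, Proposition~\ref{prop:time} and the chain rule show that the bounded periodic functions $\phi_t(X_t)$ and $U_t\,\phi_t(X_t)$ are in this class. They are continuous in time with values in $L^1(\T^2)$, so their traces are their values at $t=0$. Since $D_tU_t=J(U_t-w_t)$, we have
\begin{align*}
D_t\big(\phi_t(X_t)\big)&=[\partial_t\phi_t](X_t)+w_t\cdot[\nabla\phi_t](X_t),\\
D_t\big(U_t\,\phi_t(X_t)\big)&=U_t\,D_t\big(\phi_t(X_t)\big)+(JU_t-Jw_t)\,\phi_t(X_t).
\end{align*}

We insert each component of $U_t\,\phi_t(X_t)$ in \eqref{eq:dualweak} and substitute $y=\nabla P_t(x)$. By \eqref{eq:inverse} and $J^2=-Id$, this turns
\[
\rho_t\,dy,\quad X_t,\quad w_t,\quad U_t,\quad JU_t
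\qquad\text{into}\qquad
dx,\quad x,\quad u_t,\quad J\nabla p_t,\quad-\nabla p_t,
\]
and the resulting identity is exactly \eqref{eq:weak1}.

Next we insert $\phi_t(X_t)$, with $\phi_t(x)=\chi(t)\psi(x)$, $\chi\in C_c^\infty((0,\infty))$ and $\psi\in C^\infty(\T^2)$. The same substitution gives
\[
\int_0^\infty\chi(t)\int_{\T^2}\nabla\psi\cdot u_t\,dx\,dt=-\int_0^\infty\chi'(t)\,dt\int_{\T^2}\psi\,dx=0.
\]
So for each $\psi$ the integral in \eqref{eq:weak2} vanishes for a.e. $t$. Letting $\psi$ vary in a countable family which is dense in $C^1(\T^2)$, we obtain \eqref{eq:weak2}.
\end{proof}

\end{document}
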